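\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newcommand{\MA}{\textsc{Minimum Arrival}}
\newcommand{\BP}{\textsc{Best Policy}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\title{Why is flooding harder to evaluate than routing\\
in stochastic temporal graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stochastic temporal graph, a random subset of the edges of a fixed graph is available at each time step.
\MA\ asks for the expected time at which information flooded from a vertex $s$ reaches a vertex $y$, and \BP\ asks for the least expected time in which a single traveller can get from $s$ to $y$.
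Akrida, Mertzios, Nikoletseas, Raptopoulos, Spirakis and Zamaraev showed that, when the edges have no memory, the first problem is \#P-hard while the second can be solved in $O(n^2)$ time.
We give a short and self-contained proof of this separation.
For the hardness, we read the number of satisfying assignments of an arbitrary CNF formula as one digit of one expected arrival time; the hardness of counting in bipartite graphs is no longer needed.
For the algorithm, we obtain the optimal travel times as the ignition times of a system of burning fuses, and optimality follows from one integral identity.
The same two arguments show that \BP\ is \#P-hard already for memory $1$, and that it can be solved in singly exponential time for memory $k$.
\end{abstract}

\section{Introduction}

The links of a communication or transportation network are often available only intermittently.
Temporal graphs~\cite{KKK} describe such a network by listing the edges that can be used at each time step.
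When only the statistics of the links are known, this list is random.

\begin{definition}[Stochastic temporal graph]
A \emph{stochastic temporal graph} on a graph $G=(V,E)$ is a random sequence $G_1,G_2,\ldots$ of spanning subgraphs of $G$.
We call $G_t$ the \emph{snapshot} of \emph{day} $t$.
\end{definition}

Akrida et al.~\cite{AMNRSZ} studied the case where the edges evolve independently and each remembers its last $k$ states, which extends the edge-Markovian graphs of Clementi et al.~\cite{CMMPS}.
They compared the expected time to reach a target by flooding (\MA) with the expected time under optimal routing of a single item (\BP).
Their main result separates the two problems for $k=0$: \MA\ is \#P-hard, whereas \BP\ is solvable in $O(n^2)$ time on $n$ vertices (Theorems~1 and~8 of the arXiv version, to which all our comparisons refer).
This is the result that we prove again here.

The memoryless flooding process had been considered by Lapus, Simon and Tittmann~\cite{LST}.
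The hardness proof in~\cite{AMNRSZ} places a bipartite graph between $s$ and $y$ and applies a correspondence credited there to Amarilli.
This step is short, but it starts from the theorem of Provan and Ball~\cite{PB} that \#PP2DNF, or equivalently counting independent sets in bipartite graphs, is \#P-hard.
That theorem rests on polynomial interpolation and on Valiant's chain of reductions through the permanent and matchings~\cite{Val1,Val2}.
Bannach, Demaine, Gomez and Hecher~\cite{BDGH1,BDGH2} recently bypassed Valiant's chain, using inclusion--exclusion and parity constraints to reduce \#SAT to a difference of two \#2SAT counts.
In~\cite{BDGH1} they also obtain single-query reductions and treat monotone and bipartite fragments.
Their reductions have linear size, a property that is not needed here.

Dijkstra-like algorithms for routing over randomly available links go back at least to Bar-Noy and Schieber~\cite{BS} and to Ogier and Rutenburg~\cite{OR}.
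Basu et al.~\cite{BBRJ} gave one for equal edge probabilities, and Laufer, Dubois-Ferri\`ere and Kleinrock~\cite{LDK} analysed one for the related anypath problem.
The usual approach starts from the unknown optimal values, sorts the vertices by them, and derives a recurrence.
One must then show that a greedy choice discovers the correct order.
For anypath routing, \cite{LDK} does so through a series of lemmas on optimal forwarding sets; in~\cite{AMNRSZ} this step is left implicit.

\medskip
\noindent\textbf{Our contribution.}
In Section~\ref{sec:arrival} we prove the hardness of \MA\ directly from \#SAT, with one query.
We keep the layered graph of~\cite{AMNRSZ}, including its probabilities $\frac12$ and $1$, but fill its two middle layers with literals and clauses.
Repeating each clause suitably many times makes the number of satisfying assignments a digit of the answer.
Packing several counts into the digits of one integer is a standard device.
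Here it replaces the permanent, matchings, interpolation and \#PP2DNF, and it needs no parity gadgets.

In Section~\ref{sec:memoryless} we prove the $O(n^2)$ bound for \BP.
Our algorithm computes the same values as that of~\cite{AMNRSZ}, but we describe it as a process in continuous time.
The values then come out sorted automatically, so there is no ordering lemma to prove.
An integral identity shows that they form a potential whose best available decrease has mean exactly~$1$ per day, and the standard telescoping argument of dynamic programming gives optimality.

Sections~\ref{sec:arrival} and~\ref{sec:memoryless} contain the whole proof of the separation, and the only counting result they use is the \#P-completeness of \#SAT.
The last two subsections reuse these arguments to strengthen the results of~\cite{AMNRSZ} on \BP\ with memory.
Section~\ref{sec:memory-hard} extends \#P-hardness from $k\ge3$ to $k\ge1$, and Section~\ref{sec:memory-alg} replaces a doubly exponential algorithm by a singly exponential one.
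We do not treat the approximation schemes of~\cite{AMNRSZ}.

\section{Preliminaries}

The underlying graph $G$ has $n$ vertices and $m$ edges, and it may be directed or undirected.
We write $\Gamma_{G_t}[v]$ for the set consisting of $v$ and its (out-)neighbors in $G_t$.
Probabilities are rational and given in binary.
Distinct edges evolve independently, in one of the following ways.

\begin{description}
\item[Memoryless model.] Edge $e$ appears on each day with probability $p_e$, independently of the other days. We put $p_{vu}=0$ if $(v,u)$ is not an edge.
\item[Memory-$k$ model.] The probability that $e$ appears is a given function of $e$ and of its states on the preceding $k$ days. The input includes $k$ initial snapshots $G_{-k+1},\ldots,G_0$.
\end{description}

Hardness refers to polynomial-time Turing reductions.
We use the fact that \#SAT, the problem of computing the number $\#\Phi$ of satisfying assignments of a CNF formula $\Phi$, is \#P-complete.
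This is the counting form of the Cook--Levin theorem; see~\cite{Val1}.

\subsection{The two problems}

Fix distinct vertices $s$ and $y$.
An \emph{$s$-$y$ journey} traverses an $s$-$y$ path on strictly increasing days, using each edge on a day when it appears.
Let $X$ be the earliest day on which such a journey ends.

\begin{problem}[\MA]
Compute $\E[X]$.
\end{problem}

A traveller starts at $s_0=s$.
On day $t$ she sees $G_t$ and chooses $s_t\in\Gamma_{G_t}[s_{t-1}]$; once at $y$, she stays there.
A \emph{policy} is a rule for making these choices, and its arrival time is $Y=\min\{t:s_t=y\}$.

\begin{problem}[\BP]
Compute the minimum of $\E[Y]$ over all policies.
\end{problem}

Our lower bounds on $\E[Y]$ allow policies to randomize and to use the entire past.
The policies that we construct use only the current vertex and the latest snapshots, as in~\cite{AMNRSZ}.

\section{The expected minimum arrival time}\label{sec:arrival}

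\begin{theorem}\label{thm:arrival}
\MA\ is \#P-hard in the memoryless model, both on undirected graphs and on directed acyclic graphs, even if every edge has probability $\frac12$ or $1$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a CNF formula with $\nu\ge1$ variables, and regard its clauses as subsets of the set $U$ of all $2\nu$ literals.
For each variable, add the clause formed by its two literals; this does not change $\#\Phi$.
Put $r=2\nu+1$, and let the multiset $W$ contain $r$ copies of each singleton $\{u\}\subseteq U$ and $(\nu+1)r$ copies of each clause.
The graph $G_\Phi$ has the vertices $s,y,v_1,v_2,v_3$, one vertex for each member of $U$ and of $W$, and the following edges:
\begin{itemize}
\item the $N=|U|+|W|$ \emph{coin edges} $(s,u)$ and $(w,y)$, for $u\in U$ and $w\in W$, with probability $\frac12$;
\item the edges $(u,w)$ with $u\in w$, and those of the path $(s,v_1,v_2,v_3,y)$, with probability $1$.
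\end{itemize}
This graph has polynomial size, and it is acyclic if the edges are oriented as written.

With or without orientations, $X=3$ if some path $(s,u,w,y)$ has its first edge on day $1$ and its last edge on day $3$, and $X=4$ otherwise.
Let $F\subseteq U$ be the uniformly random set of literals $u$ for which $(s,u)$ is absent on day $1$, and let $a(F)$ count the members $w$ of $W$ with $w\subseteq F$.
Given $F$, we have $X=4$ exactly when the other $|W|-a(F)$ members all lack their edge to $y$ on day $3$.
Hence
\begin{equation}\label{eq:mean}
\E[X]\;=\;3+\sum_{F\subseteq U}2^{-|U|}\,2^{a(F)-|W|}\;=\;3+\frac{Z}{2^N},
\qquad\text{where } Z=\sum_{F\subseteq U}2^{a(F)}.
\end{equation}
Let $B=2^r$, and let $\gamma(F)$ be the number of clauses contained in $F$.
By the choice of $W$,
\[
Z=\sum_{F\subseteq U}B^{\,|F|+(\nu+1)\gamma(F)} .
\]
The exponent equals $\nu$ if and only if $|F|=\nu$ and $\gamma(F)=0$.
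Because of the added clauses, this says precisely that $F$ is the set of false literals of a satisfying assignment.
The sum has only $4^\nu<B$ terms, so no carries occur in base $B$, and
\begin{equation}\label{eq:digit}
\#\Phi=\lfloor Z/B^{\nu}\rfloor \bmod B .
\end{equation}
By \eqref{eq:mean} and \eqref{eq:digit}, we can compute $\#\Phi$ from $\E[X]$ in polynomial time.
\end{proof}

An edge is free to ignore its history, so we also have the following.

\begin{corollary}
\MA\ is \#P-hard in the memory-$k$ model for each fixed $k\ge0$.
\end{corollary}

\begin{remark}
The number $Z$ counts the independent sets of the bipartite graph between $U$ and $W$.
Thus \eqref{eq:digit} proves the theorem of Provan and Ball, which the original argument takes as given.
\end{remark}

\section{The expected arrival time of a best policy}

\subsection{A quadratic-time algorithm for the memoryless model}\label{sec:memoryless}

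We first delete the vertices that cannot reach $y$ through edges of positive probability.
This takes $O(n^2)$ time and loses nothing, since a traveller who visits such a vertex never arrives.
If $s$ is deleted, the answer is $\infty$.

Give every vertex $v\neq y$ a fuse of length $1$, and start a continuous clock, unrelated to the days.
The target $y$ is lit at time $0$.
The fuse of $v$ burns at a rate equal to the probability that a snapshot contains an edge from $v$ to a lit vertex, and $v$ is lit when its fuse is used up.
Let $h(v)$ be the time at which this happens, with $h(y)=0$.
In symbols, for $v\ne y$,
\begin{equation}\label{eq:fuse}
\int_0^{h(v)}\rho_v(x)\,dx=1,
\qquad\text{where }\ \rho_v(x)=1-\prod_{u:\,h(u)\le x}(1-p_{vu}).
\end{equation}

The rates change only when a vertex is lit, so Algorithm~\ref{alg:fuse} can jump from one ignition to the next.
It stores the set $R$ of unlit vertices and, for $v\in R$, the remaining length $f(v)$ and the rate $1-q(v)$.
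Some edge of positive probability always leaves a nonempty $R$, so line~\ref{line:next} has a candidate, and the choice of $\delta$ keeps all lengths nonnegative.
There are $n-1$ rounds of $O(n)$ operations each.

\begin{algorithm}[ht]
\caption{Ignition times}\label{alg:fuse}
\begin{algorithmic}[1]
\STATE $R\leftarrow V\setminus\{y\}$; \ $u\leftarrow y$; \ $x\leftarrow0$; \ $h(y)\leftarrow0$; \ $f(v)\leftarrow1$ and $q(v)\leftarrow1$ for all $v\in R$
\WHILE{$R\ne\emptyset$}
  \STATE $q(v)\leftarrow q(v)(1-p_{vu})$ for all $v\in R$
  \STATE choose $u\in R$ with $q(u)<1$ that minimizes $\delta=f(u)/(1-q(u))$\label{line:next}
  \STATE $f(v)\leftarrow f(v)-\delta\,(1-q(v))$ for all $v\in R$
  \STATE $x\leftarrow x+\delta$; \ $h(u)\leftarrow x$; \ $R\leftarrow R\setminus\{u\}$
\ENDWHILE
\RETURN $h$
\end{algorithmic}
\end{algorithm}

Call a policy \emph{greedy} if on each day it moves to a vertex of $\Gamma_{G_t}[s_{t-1}]$ with the smallest value of $h$.

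\begin{theorem}\label{thm:policy}
In the memoryless model, every greedy policy is optimal and has expected arrival time $h(s)$.
Hence \BP\ can be solved in $O(n^2)$ time and space.
\end{theorem}

\begin{proof}
Fix $v\ne y$ and a day $t$, and let $M$ be the minimum of $h$ on $\Gamma_{G_t}[v]$, so that $0\le M\le h(v)$.
For $x<h(v)$, we have $M\le x$ exactly when $G_t$ has an edge from $v$ to a vertex $u$ with $h(u)\le x$.
This has probability $\rho_v(x)$.
By \eqref{eq:fuse}, the largest decrease of $h$ available at $v$ therefore has mean
\[
\E[h(v)-M]=\int_0^{h(v)}\Pr[M\le x]\,dx=1 .
\]
Under any policy, $s_{t-1}$ is independent of $G_t$, and $s_{t-1}\ne y$ if and only if $Y\ge t$.
Thus $\E[h(s_{t-1})-h(s_t)]\le\Pr[Y\ge t]$, and summing over $t\le j$ gives
\begin{equation}\label{eq:telescope}
h(s)-\E[h(s_j)]\;\le\;\sum_{t=1}^{j}\Pr[Y\ge t],
\end{equation}
with equality for a greedy policy.
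The right-hand side tends to $\E[Y]$ as $j\to\infty$.
Since $h\ge0$, a greedy policy has $\E[Y]\le h(s)$.
Conversely, for any policy with $\E[Y]<\infty$ we have $\E[h(s_j)]\le\Pr[Y>j]\cdot\max h\to0$, and so $h(s)\le\E[Y]$.
\end{proof}

\begin{remark}
As in~\cite{AMNRSZ}, the bound $O(n^2)$ treats arithmetic operations and stored numbers as having unit cost.
The bit complexity is also polynomial.
Indeed, \eqref{eq:fuse} is a nonsingular triangular linear system for the $n-1$ increments $\delta$, and its coefficients are rates $1-q(v)$.
By Cramer's rule the increments, and hence all stored numbers, have polynomial length in lowest terms.
\end{remark}

Theorems~\ref{thm:arrival} and~\ref{thm:policy} together prove the separation.

\subsection{Hardness for the memory-$k$ model, $k\ge1$}\label{sec:memory-hard}

If the edges change slowly, the current snapshot predicts the next few, and a traveller does almost as well as flooding.
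This lets us reuse the graph $G_\Phi$.
The result below was proved in~\cite{AMNRSZ} for $k\ge3$ on directed acyclic graphs.
Ogier and Rutenburg~\cite{OR} proved \#P-hardness for Markovian links in a different model, where a vertex observes only its own links.

\begin{theorem}
For each fixed $k\ge1$, \BP\ is \#P-hard in the memory-$k$ model, both on undirected graphs and on directed acyclic graphs.
\end{theorem}

\begin{proof}
It suffices to treat $k=1$.
Take $G_\Phi$, $N$ and $Z$ from the proof of Theorem~\ref{thm:arrival}, and put $\varepsilon=2^{-N}/(8N)$.
Add the edges $(w,v_3)$, $w\in W$, with probability $1$.
Add a new starting vertex $s'$ and a memoryless edge $(s',s)$ with probability $\varepsilon^2$, and let $\tau$ be the first day on which this edge appears.
The coin edges are absent in $G_0$.
On each day, each of them is \emph{refreshed} with probability $\varepsilon$, meaning that a fair coin sets its state; otherwise it keeps its state.
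This is the memory-$1$ rule that flips the state with probability $\varepsilon/2$.

Let $D=3$ if the edges of some path $(s,u,w,y)$ appear on days $\tau+1,\tau+2,\tau+3$ in this order, and let $D=4$ otherwise.
Every policy has $Y\ge\tau+D$.
Now consider the following policy.
Cross to $s$ on day $\tau$.
At $s$, move to a literal $u$ that lies on a path $(s,u,w,y)$ of the current snapshot; if there is none, follow $(s,v_1,v_2,v_3,y)$.
At $u$, move to a neighbor $w\in W$, preferring one whose edge to $y$ is present.
At $w$, move to $y$ if possible, and otherwise go through $v_3$.
This policy arrives on day $\tau+D'$ with $D'\in\{3,4\}$.
Since $\E[\tau]=\varepsilon^{-2}$, the optimal value $\ell$ satisfies
\[
\E[D]\;\le\;\ell-\varepsilon^{-2}\;\le\;\E[D'].
\]

Let $A$ be the event that every coin edge is refreshed by day $\tau$ and that none is refreshed on day $\tau+2$ or $\tau+3$.
The first refresh day $\sigma$ of a given edge is independent of $\tau$, so $\Pr[\tau<\sigma]\le\varepsilon^2\,\E[\sigma]=\varepsilon$.
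Hence $A$ fails with probability at most $3N\varepsilon=\frac38\,2^{-N}$.
The event $A$ depends only on $\tau$ and the refresh days.
Given $A$, the states of the coin edges on day $\tau+1$ are therefore independent fair bits, and they persist through day $\tau+3$.
In this case $D=D'$, and the conditional mean is $3+Z/2^N$ by the calculation in \eqref{eq:mean}.
As $D,D'\in\{3,4\}$, both $\E[D]$ and $\E[D']$ lie within $\frac38\,2^{-N}$ of this number.
So $Z$ is the integer nearest to $2^N(\ell-\varepsilon^{-2}-3)$, and \eqref{eq:digit} gives $\#\Phi$.
\end{proof}

\subsection{A singly exponential algorithm for the memory-$k$ model, $k\ge1$}\label{sec:memory-alg}

With memory, the potential depends also on the recent snapshots.
We find it by the classical linear program for stochastic shortest paths (see~\cite{BT} for the general theory), in place of the enumeration of all orderings of the states in~\cite{AMNRSZ}.
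We include the proof, which also covers infinite expected arrival times.

\begin{theorem}
In the memory-$k$ model, \BP\ can be solved in time $2^{O(km)}L^{O(1)}$, where $L$ is the length of the input.
\end{theorem}

\begin{proof}
A \emph{state} is a pair $(v,H)$, where $H$ lists the last $k$ snapshots; the initial state is $(s,H_0)$.
Given $H$, let $G'$ be the random next snapshot and $H'$ the updated list.
For a nonnegative function $g$ on states, define
\[
(Tg)(y,H)=0,\qquad
(Tg)(v,H)=1+\E\Big[\min_{u\in\Gamma_{G'}[v]}g(u,H')\ \Big|\ H\Big]\quad(v\ne y).
\]
Let $\lambda$ be the supremum of $g(s,H_0)$ over all real-valued $g$ with $0\le g\le Tg$.
Replace each minimum by a new variable $z(v,H')$, subject to $z(v,H')\le g(u,H')$ for all $u\in\Gamma_{G'}[v]$.
This turns the definition of $\lambda$ into a linear program of size $2^{O(km)}L^{O(1)}$.
Linear programs can be solved, or recognized as unbounded, in time polynomial in their size~\cite{Kha}.
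It remains to show that $\lambda$ is the optimal expected arrival time.

A feasible $g$ vanishes at $y$, and under any policy it decreases by at most $1$ per day in conditional expectation.
So \eqref{eq:telescope} holds with $g$ in place of $h$, and as before every policy has $\E[Y]\ge\lambda$.

For the converse, assume $\lambda<\infty$.
The operator $T$ is monotone, so the iterates $T^j0$ are nondecreasing in $j$, and hence each of them is feasible.
Their limit $g^*$, with values in $[0,\infty]$, satisfies $g^*(s,H_0)\le\lambda$.
It also satisfies $g^*=Tg^*$, because $T$ involves only finite sums and minima.
The policy that is greedy for $g^*$ almost surely visits only states where $g^*$ is finite, and it attains equality in \eqref{eq:telescope} with $g^*$ in place of $h$.
It therefore has $\E[Y]\le g^*(s,H_0)\le\lambda$.
\end{proof}

\end{document}
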